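\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Erg}{\mathit{Erg}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{On ergodic cocycle perturbations for groups with vanishing $L^2$-Betti numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Marrakchi and Vaes introduced the class $\Erg$ of countable groups for which every outer action on a separable $\mathrm{II}_1$ factor has an ergodic cocycle perturbation. We show that a non-amenable group in this class need not have positive first $L^2$-Betti number. In fact, there is a non-elementary torsion-free hyperbolic group, all of whose $L^2$-Betti numbers vanish, such that for each of its outer actions the cocycles giving ergodic perturbations form a dense $G_\delta$ set. The cocycles come from an open mapping theorem: for any outer action $\alpha$ of the free group on $r,s$ on a separable $\mathrm{II}_1$ factor, the map $v\mapsto v\alpha_r(v)\alpha_s(v)$ on the unitary group is surjective and open.
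\end{abstract}

\maketitle

\section*{Introduction}

An action $\alpha$ of a countable group $\Gamma$ on a $\mathrm{II}_1$ factor $M$ is called \emph{ergodic} if it fixes only the scalars, and \emph{outer} if $\alpha_g$ is not inner for any $g\neq e$. A \emph{cocycle} for $\alpha$ is a map $c\colon \Gamma\to U(M)$ with $c_{gh}=c_g\alpha_g(c_h)$, and it determines a perturbed action $\alpha^c_g:=\Ad(c_g)\circ\alpha_g$. Marrakchi and Vaes raised the question of which actions have an ergodic perturbation. They defined $\Erg$ to be the class of countable groups all of whose outer actions on separable $\mathrm{II}_1$ factors have one \cite[Definition 3.3]{MV24}. Our main result shows that, among non-amenable groups, this class is not detected by $L^2$-Betti numbers.

\begin{thm}\label{thm}
Let $H$ be a countable group, let $a,b\in H$ be a basis of a free subgroup of rank two, and set
\[
    \Gamma:=\langle H,t\mid t^2at=b\rangle .
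\]
Then $H$ embeds in $\Gamma$ and $\beta^{(2)}_n(\Gamma)=\beta_n^{(2)}(H)$ for all $n\geq 0$. For every outer action $\alpha$ of $\Gamma$ on a separable $\mathrm{II}_1$ factor, the set
\[
    \{c\in Z^1(\alpha)\colon \text{the automorphism }\alpha^c_t\text{ is ergodic}\}
\]
is a dense $G_\delta$ in $Z^1(\alpha)$, and so $\Gamma\in\Erg$. In particular, $\Erg$ contains a non-elementary torsion-free hyperbolic group whose $L^2$-Betti numbers are all zero.
\end{thm}

\noindent We write $Z^1(\alpha)$ for the Polish space of cocycles with the topology of pointwise $\|\cdot\|_2$-convergence, and we call a von Neumann algebra separable when its predual is.

By \cite[Theorem B and Proposition 3.4]{MV24}, the class $\Erg$ contains the infinite amenable groups and is closed under amalgamating with an arbitrary countable group over a finite subgroup. By \cite[Proposition 3.5]{MV24}, it contains no group with property (T) and no direct product of a non-amenable group with an infinite group. Every non-amenable example obtained there has $\beta_1^{(2)}>0$, while every non-example has $\beta_1^{(2)}=0$ and is excluded using cocycle superrigidity of Bernoulli shifts. These results fit the dividing line that Popa conjectured for cocycle superrigidity itself (see \cite{PS12}), and they leave open whether a non-amenable group lies in $\Erg$ exactly when $\beta_1^{(2)}>0$. Theorem~\ref{thm} answers this in the negative. For a concrete example, $H=\mathbb{F}_2\times\Z$ is not in $\Erg$, whereas the corresponding group
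\[
    \Gamma_0=\langle a,t,y\mid [a,y]=[t^2at,y]=e\rangle
\]
is, and the $L^2$-Betti numbers of both groups vanish. To our knowledge, Theorem~\ref{thm} gives the first non-amenable one-ended groups in $\Erg$.

We prove the theorem in Section~\ref{sec:thm} by a Baire category argument, using the open sets from the proof of \cite[Theorem B]{MV24}. As in that proof, and in the proof by Lee and Nelson that generic tuples generate irreducible subfactors \cite{LN25}, density comes from perturbing in a freely independent direction inside an ultrapower. For amenable groups one can then return to $M$ using coboundaries; see also \cite{HM26} for a criterion for ergodic perturbations by approximate coboundaries. In our setting the ultrapower only supplies approximate cocycles, and the main work is to correct them. This is done by the next result.

\begin{prop}\label{prop}
There is a universal constant $C$ with the following property. Let $\alpha$ be an outer action of the free group $F$ with basis $r,s$ on a separable $\mathrm{II}_1$ factor $M$, and define
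\[
    W(v):=v\,\alpha_r(v)\,\alpha_s(v),\qquad v\in U(M).
\]
Then for all $v_0,w\in U(M)$ there exists $v\in U(M)$ with
\[
    W(v)=w\qquad\text{and}\qquad \|v-v_0\|_2\leq C\,\|W(v_0)-w\|_2^{1/3}.
\]
\end{prop}

\noindent The linearization of $W$ is governed by $1+r+s$, which is injective but not invertible in the regular representation. Injectivity is the reason that $\Gamma$ and $H$ have the same $L^2$-Betti numbers. Non-invertibility provides the approximate cocycles, but it also obstructs correcting them by a first order method. The proof in Section~\ref{sec:prop} instead uses the commutators in the second order expansion of $W$. Obtaining openness from quadratic terms is a familiar idea from Nash's work on isometric embeddings \cite{Nas54} and from control theory \cite[Chapter 20]{AS04}. Here it leads to the positivity of an operator-valued quadratic form on the $3$-regular tree, which we test on explicit vectors.

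A related phenomenon was found by Shlyakhtenko, who constructed a finitely generated group $\Lambda$ with $\beta_1^{(2)}(\Lambda)=0$ and $L(\Lambda)\cong L(\mathbb{F}_2)$ \cite[Theorem B]{Shl26}. That group is an infinitely presented limit of virtually free groups, and Remark~\ref{rem} compares it with $\Gamma_0$.

\section{Proof of Proposition~\ref{prop}}\label{sec:prop}

Fix $\alpha$ and $M$ as in the proposition, and write $(g_1,g_2,g_3):=(e,r,s)$. For a function $\xi$ on $F$, denote
\[
    (g\xi)(x):=\xi(g^{-1}x),\qquad \xi_k:=g_k\xi,\qquad T\xi:=\xi_1+\xi_2+\xi_3 .
\]
When $\xi$ takes values in a tracial von Neumann algebra, we set $\|\xi\|^2:=\sum_x\|\xi(x)\|_2^2$. We also fix an integer $m\geq 7$.

We begin with the test vectors. For $g\in F$ consider the triple $\Delta_g:=\{g,r^{-1}g,s^{-1}g\}$, and say that $g_k^{-1}g$ has \emph{position} $k$ in $\Delta_g$. Thus $(T\xi)(g)$ is the sum of $\xi$ over $\Delta_g$. Joining each triple to its three elements gives a $3$-regular bipartite graph. It is a tree, because contracting the edges from $\Delta_g$ to $g$ yields the Cayley graph of $F$.

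Root this tree at $\Delta_e$. Each $x\in F$ then has one parent triple and two child triples, and hence has $4^j$ descendants in $F$ of generation $j\geq 0$. For $g\neq e$, the triple $\Delta_g$ consists of a \emph{top} element, which is nearest to the root, and two others $g',g''$. We label these so that if the top has position $k$, then $g'$ and $g''$ have positions $k+1$ and $k+2$ modulo $3$.

Let $\chi_j:=\max\{0,1-j/m\}$. For $x\in F$, let $\varphi_x$ be the function equal to $(-1/2)^j\chi_j$ on the descendants of $x$ of generation $j\geq0$, and zero elsewhere. Then $T\varphi_x$ equals $1$ at the parent triple of $x$. For $0\leq j<m$ it equals $(-1/2)^j/m$ at each of the $2\cdot 4^j$ triples whose top is a descendant of $x$ of generation $j$. It vanishes at all other triples. So if $\Delta_f$ is the parent triple of $x$, then
\begin{equation}\label{eq:phi}
    \|\varphi_x\|^2=\sum_{j\geq 0}\chi_j^2\leq m,\qquad (T\varphi_x)(f)=1,\qquad \sum_{g\neq f}(T\varphi_x)(g)^2=\frac2m .
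\end{equation}
Define $\psi:=\varphi_e-\varphi_{r^{-1}}$, and $\psi_g:=\varphi_{g'}-\varphi_{g''}$ for $g\neq e$. These satisfy
\begin{equation}\label{eq:psi}
    \|\psi_g\|^2=\|\psi\|^2\leq 2m,\qquad \|T\psi_g\|^2=\|T\psi\|^2=\frac4m .
\end{equation}
Moreover $\psi(g')=\psi(g'')$ for all $g\neq e$, and
\begin{equation}\label{eq:L}
    L:=2\sum_{g\neq e}\psi(g')^2=2\sum_{j\geq 1}\chi_j^2=\frac{(m-1)(2m-1)}{3m}\geq \frac m2 .
\end{equation}
For $g\neq e$, take an automorphism of the tree that exchanges the branches below $g'$ and $g''$ and fixes everything else. It intertwines $T$ and sends $\psi_g$ to $-\psi_g$. It fixes $\psi$, as well as each $\psi_f$ for which $f\neq g$ and $\Delta_f$ is not below $\Delta_g$. Consequently $\psi$ and the $\psi_g$ are pairwise orthogonal, and so are their images under $T$.

Next we set up the second variation. The crossed product $N:=M\rtimes_\alpha F$, with canonical unitaries $\lambda_g$, satisfies $M'\cap N=\C$ by outerness. Fix a free ultrafilter $\U$ on $\mathbb{N}$, and extend $\alpha$ and $W$ to $M^\U\subset N^\U$. Given $v_0,w\in U(M)$, put
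\begin{equation}\label{eq:Phi}
    \Phi(v):=\|W(v)-w\|_2^2+m^{-2}\|v-v_0\|_2^2,\qquad v\in U(M^\U).
\end{equation}
Fix $v\in U(M^\U)$ and set $u:=W(v)w^*$. Let $\rho$ be the representation of $F$ with $\rho(r)=v\lambda_r$ and $\rho(s)=v\alpha_r(v)\lambda_s$, and let $\sigma_g:=\Ad\rho(g)$. For self-adjoint $A\in M^\U$ and $A_k:=\sigma_{g_k}(A)$, one has
\[
    W(e^{i\varepsilon A}v)=e^{i\varepsilon A_1}e^{i\varepsilon A_2}e^{i\varepsilon A_3}W(v).
\]
The coefficient of $\varepsilon^2$ in the product of exponentials is $-\frac12(\sum_kA_k)^2-\frac12\sum_{k<l}[A_k,A_l]$. Hence the coefficient of $\varepsilon^2$ in $\Phi(e^{i\varepsilon A}v)$ is
\begin{equation}\label{eq:D}
    D(A)=\tau\big((A_1+A_2+A_3)^2\Re u\big)-2\sum_{k<l}\Im\tau(A_kA_l\Im u)+m^{-2}\Re\tau(A^2vv_0^*).
\end{equation}

Let $P\subset N^\U$ be the von Neumann algebra generated by $N$ and $v$, and let $P_0:=P\cap M^\U$. We use the following theorem of Popa (\cite{Pop95}; see also \cite[Theorem 0.1]{Pop14}): if $M\subset N$ is an irreducible inclusion of $\mathrm{II}_1$ factors and $P\subset N^\U$ is a separable von Neumann subalgebra, then $M^\U$ contains a Haar unitary $z$ that is free from $P$. For a projection $q\in P_0$ and a finitely supported $\xi\colon F\to P_0$, define the self-adjoint element
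\[
    X_q(\xi):=\sum_{g\in F}\sigma_g\big(\xi(g)zq+qz^*\xi(g)^*\big)\in M^\U .
\]
Note that $\sigma_g(X_q(\xi))=X_q(g\xi)$. In particular, if $A=X_q(\xi)$ then $A_k=X_q(\xi_k)$ and $\sum_kA_k=X_q(T\xi)$.

Freeness gives $\tau(xzyz^*)=\tau(x)\tau(y)$ and $\tau(xzyz)=0$ for $x,y\in P$. Also $\tau(M^\U\rho(g))=0$ for $g\neq e$, since $\rho(g)\in U(M^\U)\lambda_g$. Therefore only the diagonal terms survive in a product of two such sums, and for $y\in P_0$ we obtain
\begin{equation}\label{eq:mom}
    \tau\big(X_q(\xi)X_q(\eta)y\big)=\sum_{g\in F}\Big[\tau(q)\,\tau\big(\xi(g)\eta(g)^*\sigma_g^{-1}(y)\big)+\tau\big(\xi(g)^*\eta(g)\big)\,\tau\big(q\sigma_g^{-1}(y)\big)\Big].
\end{equation}
In the same way, for real-valued $\xi,\eta$ and $x,y\in P_0$,
\begin{equation}\label{eq:mom2}
    \tau\big(X_1(\xi)\,x\,X_1(\eta)\,y\big)=2\langle\xi,\eta\rangle\tau(x)\tau(y).
\end{equation}

The key estimate is the following. What matters is that the exponent $3/2$ is larger than $1$.

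\begin{lem}\label{lem:step}
If $v$ minimizes $\Phi$ on $U(M^\U)$, then $\|W(v)-w\|_2\leq 402\,m^{-3/2}$.
\end{lem}
\begin{proof}
Minimality gives $D(A)\geq 0$ for all self-adjoint $A\in M^\U$. Put $h:=\Im u-\tau(\Im u)$. The derivative of $\Phi(e^{i\varepsilon}v)$ at $\varepsilon=0$ is $6\tau(\Im u)+2m^{-2}\Im\tau(vv_0^*)$, and it must vanish. So
\begin{equation}\label{eq:trace}
    |\tau(\Im u)|\leq \tfrac13m^{-2}.
\end{equation}

\noindent\textbf{Step 1: $\Re u\geq -1/2$.} Let $q$ be the spectral projection of $\Re u$ for $[-1,-1/2]$, and take $A=X_q(\varphi_eq)$. By \eqref{eq:mom} the numbers $\tau(A_kA_l\Im u)$ are real, so the middle term of \eqref{eq:D} vanishes. Using \eqref{eq:mom} and \eqref{eq:phi} for the other two terms,
\[
    0\leq D(A)\leq 2\tau(q)\sum_{g}(T\varphi_e)(g)^2\,\tau\big(q\sigma_g^{-1}(\Re u)\big)+\frac{2\tau(q)^2}{m}\leq 2\tau(q)^2\Big(-\frac12+\frac2m+\frac1m\Big).
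\]
Since $m\geq 7$, this forces $q=0$.\\

\noindent\textbf{Step 2: $\|h\|\leq 11/m$.} Set $h_g:=\sigma_g^{-1}(h)$ and
\[
    \omega_g(x,y):=\Im\tau(xy^*h_g),\qquad x,y\in P_0 .
\]
This form is real bilinear and antisymmetric, and $|\omega_g(x,y)|\leq\|h\|\|x\|_2\|y\|_2$. As $\tau(A_kA_l)$ is real, we may replace $\Im u$ by $h$ in \eqref{eq:D}. Take $A=X_1(\xi)$. Using $\Re u\leq 1$, $\tau(h)=0$ and \eqref{eq:mom}, which in particular gives $\|X_1(\xi)\|_2^2=2\|\xi\|^2$, we find
\begin{equation}\label{eq:Q}
    Q(\xi):=\sum_{g\in F}\sum_{k<l}\omega_g\big(\xi_k(g),\xi_l(g)\big)\leq \|T\xi\|^2+m^{-2}\|\xi\|^2
\end{equation}
for every finitely supported $\xi\colon F\to P_0$.

Let $p$ be a spectral projection of $h$, let $\zeta=e^{\pm2\pi i/3}$, and take $\xi=(\zeta\varphi_e+\zeta^2\varphi_{r^{-1}}+\varphi_{s^{-1}})p$. On any triple other than $\Delta_e$, the three values of $\xi$ are real multiples of a single element. So only $g=e$ contributes to $Q(\xi)$, and
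\[
    Q(\xi)=\Im(2\zeta^{-1}+\zeta^{-2})\,\tau(ph)=\mp\tfrac{\sqrt3}{2}\tau(ph).
\]
Since $(T\xi)(e)=0$, the right side of \eqref{eq:Q} is at most $9\tau(p)/m$ by \eqref{eq:phi}. Thus $|\tau(ph)|\leq 6\sqrt3\,\tau(p)/m$ for every spectral projection $p$ of $h$, which proves the claim.\\

\noindent\textbf{Step 3: $\|h\|_2\leq 200\,m^{-3/2}$.} Let $\gamma:=m/100$. We apply \eqref{eq:Q} to the finitely supported function
\[
    \xi:=\psi+i\gamma\sum_{g\neq e}\psi(g')\,\psi_g\,h_g .
\]
Denote $K:=1+\frac12\gamma^2L\|h\|_2^2$. The orthogonality relations above, together with \eqref{eq:psi} and \eqref{eq:L}, give
\[
    \|\xi\|^2\leq 2mK,\qquad \|T\xi\|^2=4K/m .
\]
Hence $Q(\xi)\leq 6K/m$.

We now bound $Q(\xi)$ from below. The values of $\xi$ on $\Delta_e$ are real scalars, so $g=e$ contributes nothing. Fix $g\neq e$, and write $x_k:=\xi_k(g)$ and $\Sigma:=x_1+x_2+x_3=(T\xi)(g)$. By antisymmetry, $\sum_{k<l}\omega_g(x_k,x_l)$ is equal to each of
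\[
    \omega_g(x_2,x_3)+\omega_g(x_1,\Sigma),\qquad \omega_g(x_3,x_1)+\omega_g(x_1-x_3,\Sigma),\qquad \omega_g(x_1,x_2)-\omega_g(x_3,\Sigma).
\]
Use the $k$-th expression when the top of $\Delta_g$ has position $k$. Its first term is $\omega_g(\xi(g'),\xi(g''))$, and its second term has modulus at most $\sqrt2\|h\|\|\Sigma\|_2(\sum_k\|x_k\|_2^2)^{1/2}$. Summing over $g$, the Cauchy--Schwarz inequality and Step 2 yield
\begin{equation}\label{eq:main}
    \sum_{g\neq e}\omega_g\big(\xi(g'),\xi(g'')\big)\leq Q(\xi)+\sqrt6\,\|h\|\,\|T\xi\|\,\|\xi\|\leq \frac{(6+11\sqrt{48})K}{m}\leq\frac{K}{\gamma}.
\end{equation}

For $f\neq g$ we have $\psi_f(g')=\psi_f(g'')$, while $\psi_g(g')=1=-\psi_g(g'')$. Therefore $\xi(g')=y+d$ and $\xi(g'')=y-d$, where $d=i\gamma\psi(g')h_g$ and $y\in P_0$ has real part $\psi(g')1$. It follows that
\[
    \omega_g\big(\xi(g'),\xi(g'')\big)=2\omega_g(d,y)=2\gamma\psi(g')\Re\tau(y^*h_g^2)=2\gamma\psi(g')^2\|h\|_2^2 .
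\]
So \eqref{eq:main} reads
\[
    \gamma L\|h\|_2^2\leq \frac1\gamma+\frac12\gamma L\|h\|_2^2 .
\]
By \eqref{eq:L}, this gives $\|h\|_2^2\leq 2/(\gamma^2L)\leq 200^2m^{-3}$, as claimed.\\

Finally, a point $\zeta$ of the unit circle with $\Re\zeta\geq-1/2$ satisfies $|\zeta-1|\leq 2|\Im\zeta|$. Steps 1 and 3 and \eqref{eq:trace} therefore imply
\[
    \|W(v)-w\|_2=\|u-1\|_2\leq 2\|\Im u\|_2\leq 402\,m^{-3/2}.\qedhere
\]
\end{proof}

We can now finish the proof of the proposition. Every unitary in $M^\U$ lifts to a sequence of unitaries in $M$. So a minimizing sequence for $\Phi$ on $U(M)$ represents a minimizer $v$ of $\Phi$ on $U(M^\U)$. From $\Phi(v)\leq\Phi(v_0)$ we get $\|v-v_0\|_2\leq m\|W(v_0)-w\|_2$. By Lemma~\ref{lem:step}, a suitable term of the sequence (or $v_0$ itself, if $W(v_0)=w$) is a unitary $v_1\in U(M)$ with
\begin{equation}\label{eq:iterate}
    \|W(v_1)-w\|_2\leq 500\,m^{-3/2},\qquad \|v_1-v_0\|_2\leq 2m\|W(v_0)-w\|_2 .
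\end{equation}
This holds for every $v_0\in U(M)$ and every integer $m\geq 7$.

We may assume $\delta:=\|W(v_0)-w\|_2>0$. Since $\delta\leq2$, the integer $m_0:=\lfloor 12\,\delta^{-2/3}\rfloor$ satisfies $m_0\geq\max\{7,\delta^{-2/3}\}$. Put $m_j:=2^jm_0$, and obtain $v_{j+1}$ from $v_j$ by applying \eqref{eq:iterate} with $m=m_j$. Then $W(v_j)\to w$ and
\[
    \sum_{j\geq0}\|v_{j+1}-v_j\|_2\leq 2m_0\delta+\sum_{j\geq1}1000\,m_jm_{j-1}^{-3/2}\leq\Big(24+2000\sum_{j\geq0}2^{-j/2}\Big)\delta^{1/3}.
\]
Since $U(M)$ is complete for $\|\cdot\|_2$ and $W$ is continuous, $v:=\lim_jv_j$ has the required properties.$\hfill\blacksquare$\\

The link between $W$ and the groups in Theorem~\ref{thm} is as follows.

\begin{cor}\label{cor}
Let $H$ and $\Gamma$ be as in Theorem~\ref{thm}. Then $H$ embeds in $\Gamma$, and $r:=t$ and $s:=t^2a$ are a basis of a free subgroup $F\leq\Gamma$. If $\alpha$ is an outer action of $\Gamma$ on a separable $\mathrm{II}_1$ factor $M$, then every cocycle for $\alpha|_H$ extends to a cocycle for $\alpha$. The map $c\mapsto c_t$ identifies the extensions of the trivial cocycle with the solutions of $W(v)=1$ in $U(M)$.
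\end{cor}
\begin{proof}
Let $F$ be the free group on $a,t$, which also has basis $t,t^2a$. The elements $a$ and $t^2at$ of $F$ do not commute, so they are a basis of a free subgroup $E$. Identifying $E$ with $\langle a,b\rangle\leq H$, we have
\begin{equation}\label{eq:amalgam}
    \Gamma=H*_EF,
\end{equation}
and so both $H$ and $F$ embed in $\Gamma$.

Cocycles correspond to homomorphic sections of $U(M)\rtimes_\alpha\Gamma\to\Gamma$. Hence a cocycle $c$ on $H$ has an extension with $c_t=v$, necessarily unique, if and only if
\[
    v\,\alpha_t(v)\,k\,\alpha_{t^2a}(v)=c_b,\qquad\text{where }k:=\alpha_{t^2}(c_a).
\]
When $c$ is trivial this is the equation $W(v)=1$. In general it is the equation $W'(v)=c_bk^*$, where $W'$ is defined using the outer action of $F$ given by $r\mapsto\alpha_r$ and $s\mapsto\Ad(k)\circ\alpha_s$. This has a solution by Proposition~\ref{prop}.
\end{proof}

\section{Proof of Theorem~\ref{thm}}\label{sec:thm}

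We first show that the equation $W(v)=1$ has solutions near $1$ that destroy any given approximate fixed point. For a unitary $v$, denote $\theta_v:=\Ad(v)\circ\alpha_r$.

\begin{lem}\label{lem:move}
In the setting of Proposition~\ref{prop}, let $x\in M$ satisfy $\tau(x)=0$ and $\|x\|_2=1$, and let $\delta>0$. Then there exist $v\in U(M)$ and $n\geq1$ such that
\[
    W(v)=1,\qquad \|v-1\|_2<\delta,\qquad \|\theta_v^n(x)-x\|_2>1 .
\]
\end{lem}
\begin{proof}
Put $\kappa:=\delta^2/8$ and fix an integer $n$ with $\kappa(n-1)\geq 384$. Let
\[
    \Psi(v):=\Re\tau\big(x^*\theta_v^n(x)\big)\in[-1,1],
\]
so that the last inequality in the statement is equivalent to $\Psi(v)<1/2$. Let $m\geq7$ be arbitrary, let $\psi$ be the corresponding function from Section~\ref{sec:prop}, and set $R\psi:=\sum_{j=0}^{n-1}r^j\psi$. We claim that
\begin{equation}\label{eq:R}
    \|R\psi\|^2\geq \frac{(n-1)m}{16}.
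\end{equation}

Call $g\neq e$ \emph{special} if the top of $\Delta_g$ has position $3$, so that $g'=g$ and $g''=r^{-1}g$. In this case $r^jg$ is a descendant of $g$ of generation $j$, and $r^{-j-1}g$ is a descendant of $r^{-1}g$ of generation $j$. In particular $g$ and $r^{-1}g$ are the two points of $\langle r\rangle g$ nearest to the root, so distinct special elements lie in distinct cosets of $\langle r\rangle$.

Each of the sequences $(\psi(r^jg))_{j\geq0}$ and $(\psi(r^{-j-1}g))_{j\geq0}$ starts with $\psi(g)$, alternates in sign, and at least halves in modulus at every step. So all of their non-empty partial sums lie between $\psi(g)/2$ and $\psi(g)$. For $0\leq i\leq n-2$, the number $(R\psi)(r^ig)$ is the sum of one such partial sum from each sequence, and therefore has modulus at least $|\psi(g)|$. Thus
\[
    \|R\psi\|^2\geq(n-1)\sum_{g\text{ special}}\psi(g)^2 .
\]
Of the $2\cdot4^j$ descendants of $e$ and $r^{-1}$ of generation $j\geq 0$, at least half do not have position $3$ in their parent triple. Each such descendant $f$ is the top of $\Delta_{sf}$, so $sf$ is special and $\psi(sf)^2=4^{-j-1}\chi_{j+1}^2$. The last sum is therefore at least $\frac14\sum_{j\geq1}\chi_j^2=L/8$, and \eqref{eq:R} follows from \eqref{eq:L}.

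Now let $\Phi$ be given by \eqref{eq:Phi} with $v_0=w=1$. Let $v\in U(M^\U)$ be a minimizer of $\Phi+\kappa m^{-2}\Psi$, obtained as before from a minimizing sequence in $U(M)$. Comparing with the value at $1$ gives $\Phi(v)\leq2\kappa m^{-2}$, and so
\begin{equation}\label{eq:close}
    \|v-1\|_2\leq\frac\delta2,\qquad\|W(v)-1\|_2\leq\frac{\delta}{2m}.
\end{equation}
We vary $v$ in the direction $A:=X_1(\psi)$. By \eqref{eq:mom2} the middle term of \eqref{eq:D} vanishes, and then \eqref{eq:psi} gives
\[
    D(A)\leq2\|T\psi\|^2+2m^{-2}\|\psi\|^2\leq\frac{12}{m}.
\]
Since $\theta_v=\sigma_r$, we have $\Psi(e^{i\varepsilon A}v)=\Re\tau(x^*V_\varepsilon\sigma_r^n(x)V_\varepsilon^*)$, where
\[
    V_\varepsilon:=e^{i\varepsilon B_0}\cdots e^{i\varepsilon B_{n-1}}=1+i\varepsilon B+\varepsilon^2B'+O(\varepsilon^3).
\]
Here $B_j=X_1(r^j\psi)$, $B=X_1(R\psi)$, and $B'=-\frac12B^2-\frac12\sum_{j<k}[B_j,B_k]$. By \eqref{eq:mom2} we have $\tau(B'y)=\tau(B'^*y)=-\|R\psi\|^2\tau(y)$ for all $y\in P_0$. The same formula gives $\tau(x^*B\sigma_r^n(x)B)=0$, because $\tau(x)=0$. So the coefficient of $\varepsilon^2$ in $\Psi(e^{i\varepsilon A}v)$ is $-2\|R\psi\|^2\Psi(v)$. Minimality of $v$ now implies
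\[
    2\kappa m^{-2}\|R\psi\|^2\,\Psi(v)\leq\frac{12}m ,
\]
and by \eqref{eq:R} this yields $\Psi(v)\leq 96/(\kappa(n-1))\leq1/4$.

Combining this with \eqref{eq:close} and passing to a term of the minimizing sequence, we obtain for every $m\geq7$ a unitary $v_m\in U(M)$ with
\[
    \|v_m-1\|_2<\tfrac23\delta,\qquad\|W(v_m)-1\|_2<\delta/m,\qquad\Psi(v_m)<\tfrac13 .
\]
Proposition~\ref{prop} provides $v_m'\in U(M)$ with $W(v_m')=1$ and $\|v_m'-v_m\|_2\leq C(\delta/m)^{1/3}$. The function $\Psi$ is Lipschitz for $\|\cdot\|_2$ with constant $2n\|x\|$, which does not depend on $m$. Hence $v_m'$ has the required properties once $m$ is large.
\end{proof}

Let $\alpha$ be an outer action of $\Gamma$ on a separable $\mathrm{II}_1$ factor $M$. Choose a countable $\|\cdot\|_2$-dense subset $\mathcal{D}$ of $\{x\in M\colon\tau(x)=0,\ \|x\|_2=1\}$. For $x\in\mathcal{D}$, consider the open set
\[
    G_x:=\big\{c\in Z^1(\alpha)\colon\|(\alpha_t^c)^n(x)-x\|_2>1\text{ for some }n\geq1\big\}.
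\]
To see that $G_x$ is dense, fix $c\in Z^1(\alpha)$ and $\delta>0$. The action $\alpha^c$ is outer, so we may apply Lemma~\ref{lem:move} to its restriction to $F$. By Corollary~\ref{cor}, the resulting unitary $v$ defines a cocycle $d\in Z^1(\alpha^c)$ with $d|_H=1$ and $d_t=v$. Then $dc\colon g\mapsto d_gc_g$ is a cocycle for $\alpha$ with $\alpha^{dc}=(\alpha^c)^d$, so $dc\in G_x$. If $g$ is a word in $H$ and $t^{\pm1}$ with $\ell$ occurrences of $t^{\pm1}$, then $\|d_gc_g-c_g\|_2\leq\ell\delta$. Thus $dc\to c$ as $\delta\to0$.

By the Baire category theorem, $G:=\bigcap_{x\in\mathcal{D}}G_x$ is a dense $G_\delta$ set. We check that $c\in G$ if and only if $\theta:=\alpha^c_t$ is ergodic. If $\theta$ is not ergodic, it fixes some $y\in M$ with $\tau(y)=0$ and $\|y\|_2=1$. Any $x\in\mathcal{D}$ with $\|x-y\|_2<1/2$ then satisfies $\|\theta^n(x)-x\|_2<1$ for all $n$, so $c\notin G_x$. If $\theta$ is ergodic and $x\in\mathcal D$, then the Ces\`aro means of $\|\theta^n(x)-x\|_2^2$ tend to $2$ by the mean ergodic theorem, so $c\in G_x$. This proves the genericity statement, and hence $\Gamma\in\Erg$.

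We turn to the $L^2$-Betti numbers, for which we use the dimension theory of \cite[Chapter 6]{Luc02}. Let $Y_H$ be a $K(H,1)$ complex containing a wedge of two circles representing $a$ and $b$. Form $Y$ by attaching a loop $t$ and a $2$-cell along $t^2atb^{-1}$. The subcomplex made of the three loops and this $2$-cell collapses onto the loops $a$ and $t$. So $Y$ is the union of a $K(H,1)$ and a $K(F,1)$ along a $\pi_1$-injective $K(E,1)$, and by \eqref{eq:amalgam} and Whitehead's asphericity theorem it is a $K(\Gamma,1)$.

The chain complex of the pair $(Y,Y_H)$ with coefficients in $L(\Gamma)$ is $L(\Gamma)\to L(\Gamma)$, in degrees $2$ and $1$. Its differential is multiplication by the Fox derivative $1+t+t^2a=1+r+s$. On $\ell^2(F)$ this element acts as $T$, an off-diagonal block of the adjacency operator of the $3$-regular tree. That operator has no eigenvalues, since its spectral measure is absolutely continuous \cite{Kes59,McK81}. Hence $1+r+s$ has left and right support $1$ in $L(F)\subset L(\Gamma)$, and the homology of the pair has dimension zero in every degree. The long exact sequence, additivity of dimension, and induction \cite[Theorems 6.7 and 6.29]{Luc02} now give
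\[
    \beta_n^{(2)}(\Gamma)=\dim_{L(\Gamma)}H_n\big(Y;L(\Gamma)\big)=\dim_{L(\Gamma)}H_n\big(Y_H;L(\Gamma)\big)=\beta_n^{(2)}(H).
\]

For the last assertion, let $H$ be the fundamental group of a closed hyperbolic $3$-manifold. Its $L^2$-Betti numbers all vanish \cite[Theorem 1.62]{Luc02}. Every non-elementary torsion-free hyperbolic group contains a malnormal quasiconvex free subgroup of rank two \cite[Theorem C]{Kap99}, and we let $a,b$ be a basis of such a subgroup $E\leq H$. Being finitely generated, $E$ is also quasiconvex in $F$. An amalgam of two hyperbolic groups over a subgroup that is quasiconvex in both and malnormal in one is hyperbolic (see \cite{BF92} and \cite[Theorem 2]{KM98}). So by \eqref{eq:amalgam} the group $\Gamma$ is hyperbolic. It is torsion-free because $H$ and $F$ are, and it is non-elementary because it contains $F$.$\hfill\blacksquare$

\begin{rem}\label{rem}
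The perturbations $c\mapsto dc$ above leave $c|_H$ unchanged. So the Baire argument also applies within the closed set of extensions of a fixed cocycle on $H$, which is non-empty by Corollary~\ref{cor}. Thus every cocycle for $\alpha|_H$ extends to a cocycle $c$ for which $\alpha^c_t$ is ergodic. In particular, every outer action of $\Gamma$ on a separable $\mathrm{II}_1$ factor can be made ergodic without changing the action of $H$.

The group $\Gamma_0$ from the introduction is the HNN extension of $F$ whose stable letter centralizes $E$. By M.~Hall's theorem, $E$ is closed in the profinite topology of $F$. Britton's lemma then shows that $\Gamma_0$ is residually an HNN extension of a finite group, and hence is residually finite. Infinite finitely presented sofic groups with $\beta_1^{(2)}=0$ have strongly $1$-bounded von Neumann algebras \cite{Shl21}. So $\Erg$ contains a non-amenable group whose von Neumann algebra is strongly $1$-bounded, in contrast with the algebra $L(\Lambda)\cong L(\mathbb{F}_2)$ of \cite{Shl26}.

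Theorem~\ref{thm} shows that no condition on $L^2$-Betti numbers characterizes the non-amenable groups in $\Erg$, even among finitely presented groups. It does not supply another characterization, and we do not know whether every group with $\beta_1^{(2)}>0$ belongs to $\Erg$.
\end{rem}

\end{document}
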